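# Maximin Shares under Cardinality Constraints: A Tight Bound for Many Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study maximin share (MMS) allocations of indivisible items among $n$ additive agents, each of whom may receive at most $r$ items. The items may be split into $c$ categories with upper and lower quotas. The guarantees known for goods under such constraints tend to $2/3$ for one category and to $1/2$ for several. Without constraints, the best ratio was recently shown to tend to $1$ as $n$ grows, while a loss of $\Omega(1/\log n)$ is unavoidable. No matching positive result was known, even for bundles of bounded size.

We determine the order of the loss for all fixed $c$ and $r\ge 12$: it is $\Theta(1/\log n)$. First, we show that a $(1-O(1/\log n))$-MMS allocation of goods and a $(1+O(1/\log n))$-MMS allocation of chores always exist. For a mixed manna, every agent can receive her MMS value up to an $O(1/\log n)$ fraction of one item. Second, for every large $n$ we construct instances that match these bounds, using two valuations and bundles of at most $12$ items.

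Both results come from a threshold for exact fairness. If values are integers in $[-K,K]$, then $2^{O(K)}$ agents suffice for an exact MMS allocation, and $2^{\Omega(K)}$ are necessary. The positive results also cover unconstrained instances whose MMS partitions have bundles of bounded size.

## 1 Introduction

Many allocation problems limit the number of items that one agent may receive. A student takes a few courses, a referee handles a few papers, and a worker covers a few shifts of each kind. The maximin share was introduced for such a problem, namely course allocation [Bud11]. In this paper we study it under *cardinality constraints*. We allow a *mixed manna*, in which an item may be a good for one agent and a chore for another. Appendix C discusses related work in more detail.

Let $\Pi$ be the set of partitions of the items into $n$ bundles that respect the constraints. The MMS value of agent $i$ is

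$$\mathsf{MMS}_i=\max_{(A_1,\dots,A_n)\in\Pi}\ \min_{k\in[n]} v_i(A_k).$$

It is not always possible to give every agent this value [KPW18], so one asks how close to it all agents can get. For goods under cardinality constraints, the known factors tend to $2/3$ with one category and to $1/2$ with several [BB18, HH22, KI26].

Without constraints, Feige and Grinberg [FG26a] and, independently, Lin, Liu, Tao, Wu and Zhang [LLTWZ26] proved that the best factor tends to $1$ as $n$ grows. Negative examples show a loss of $1/n^4$ [FST21], of $\Omega(1/\log^2 n)$ [EG26], and most recently of $\Omega(1/\log n)$ [FG26b]. To our knowledge, no positive result matches the last bound, even when all bundles have bounded size.

**Question.** *Under cardinality constraints, how much of her maximin share must some agent lose, as a function of $n$?*

**Our Contribution.** We answer this question up to a constant factor for fixed $c$ and $r\ge12$. Write $\|v_i\|=\max_j|v_{ij}|$.

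**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Consider an instance with $n\ge2$ agents, $c$ categories and at most $r$ items per bundle, and let*

$$\delta=\frac{C\,c\,r^2\log(r+1)}{\log n}.$$

1. *For a mixed manna, some allocation has $v_i(A_i)\ge \mathsf{MMS}_i-\delta\|v_i\|$ for all $i$.*
2. *For goods, some allocation has $v_i(A_i)\ge(1-\delta)\mathsf{MMS}_i$ for all $i$.*
3. *For chores, some allocation has $v_i(A_i)\ge(1+\delta)\mathsf{MMS}_i$ for all $i$.*

*In each case the allocation can be taken to be Pareto optimal.*

**Theorem 1.2.** *For every sufficiently large $n$ there are an integer $K=O(\log n)$ and an instance with $n$ agents, two distinct valuations and integer values in $[1,K]$ such that:*

- *every agent can partition the items into $n$ bundles of at most $12$ items, each worth at least $K$ to her;*
- *every allocation, with bundles of any size, gives some agent at most $K-1$.*

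*The same holds for chores, with values in $[-K,-1]$ and with $-K$ and $-K-1$ in place of $K$ and $K-1$.*

So for every fixed quota $r\ge 12$, the worst-case loss is $\Theta(1/\log n)$ in all three settings. For a mixed manna an additive guarantee is the natural one, since no multiplicative guarantee holds in general [KMT21].

*Unconstrained instances.* Theorem 1.1 also applies without constraints when the MMS values are attained by bundles of at most $r$ items (Corollary 4.1). On this class it reaches the order of the lower bound of [FG26b], and Theorem 1.2 shows that this order is correct. Our guarantee is informative only when $r$ is below roughly $\sqrt{\log n/\log\log n}$. It therefore does not determine the loss for bundles of unrestricted size, which remains open.

**Challenges.** Kulkarni, Mehta and Taki [KMT21] give a method for a constant number of agents. They enumerate the allocations of a few big items, place the small items by an LP, and round a sparse LP solution. The rounding error goes to an agent who has room for it.

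With many agents there are too many big items to enumerate. We make a loosely similar division of *positions* in the sorted list of items. A small number of positions need exact treatment, and we enumerate the ways in which a bundle can use them. Everything else is decided by an LP, and agents who are locally indifferent absorb the rounding error.

*Avoiding a class of similar agents.* The proof in [FG26a] uses a large class of agents whose values drop at exactly the same places within a special set of items. We borrow three ideas from that proof: intervals on which half the agents are indifferent, exchanges of bundles between MMS partitions, and an averaging argument for the last few agents. But finding such a class costs more than a constant factor for each possible value, and a tight bound cannot afford this. Instead we find a reference agent such that *every two* of her bundles are acceptable to many agents. Different bundles may have entirely different takers. The cost is then paid for $2r$ items only.

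**Organization.** Section 2 defines the problem. Section 3 proves the existence of exact MMS allocations for integer values, and Section 4 derives Theorem 1.1. Appendix A contains the deferred proofs, and Appendix B proves Theorem 1.2.

## 2 Problem Definition and Notations

*Notations.* We write $[k]=\{1,\dots,k\}$. Logarithms have base $2$.

There is a set $\mathcal N$ of $n$ agents, and a set $\mathcal M$ of $m$ items partitioned into categories $\mathcal M_1,\dots,\mathcal M_c$. Agent $i$ values a set $S$ at $v_i(S)=\sum_{j\in S}v_{ij}$, where $v_{ij}\in\mathbb R$. The instance consists of *goods* if all values are nonnegative, and of *chores* if all are nonpositive.

**Definition 2.1 (Cardinality constraints).** The *profile* of a bundle $S$ is the vector $(|S\cap\mathcal M_h|)_{h\in[c]}$. We are given a set of permitted profiles, each with coordinate sum at most $r$. A bundle is *feasible* if its profile is permitted. An *allocation* is a partition of $\mathcal M$ into $n$ feasible bundles, one for each agent.

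This covers upper and lower quotas on each category, as well as a cap on the total. We assume that an allocation exists, so $m\le rn$.

An *MMS partition* of agent $i$ is an allocation attaining $\mathsf{MMS}_i$. A bundle is *acceptable* to $i$ if she values it at least $\mathsf{MMS}_i$. An *MMS allocation* gives every agent an acceptable bundle. An instance is *ordered* if the items of each category can be listed so that every agent's values are nonincreasing.

We use two standard observations, proved in Appendix A. The first is due to Bouveret and Lemaître [BL16]; see [HH22] for categories.

**Lemma 2.1.** *Sort each agent's values within each category. This preserves the MMS values. Every allocation of the resulting ordered instance yields an allocation of the original instance in which no agent is worse off.*

**Lemma 2.2.** *Suppose all values are integers in $[-K,K]$, where $K\ge1$. Then in every allocation, each agent finds at least $n/(3rK)$ of the bundles acceptable.*

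## 3 Exact MMS Allocations for Integer Values

This section proves our main technical result.

**Theorem 3.1.** *There is an absolute constant $C_0$ with the following property. If $K\ge1$ is an integer, all values are integers in $[-K,K]$, and $n\ge(r+1)^{C_0crK}$, then an MMS allocation exists.*

By Theorem 1.2, the exponential dependence on $K$ is necessary.

**Pre-processing.** By Lemma 2.1 we assume that the instance is ordered. We number the items $1,\dots,m$ category by category, with each category in nonincreasing order of value. Fix an MMS partition $(Q_{i1},\dots,Q_{in})$ for every agent $i$. We use the following integer parameters:

$$L=6cK,\qquad H=(r+1)^{L+1},\qquad \lambda=\lceil\log (rn)\rceil+1,$$

$$\Delta=4\lambda(1+r\lambda),\qquad \Delta'=(4L+1)\Delta,\qquad E=2H^3(\Delta'+1),$$

$$T=6(\Delta+rE),\qquad \rho=6rKH^2E .$$

For $C_0$ large enough, the hypothesis on $n$ implies

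$$n>3rK\rho\,(7KLT)^{2r}. \tag{1}$$

This is checked in Appendix A. In particular, $n\ge6\rho$ and $n\ge 6rKLT$.

**High-level Approach.** We cut the items into $O(cK)$ intervals and choose a reference agent. We set aside a reserve of $\rho$ agents who can take the reference agent's bundles.

Every other agent picks a bundle from her own MMS partition, by rounding an LP. We then exchange almost all of these bundles for bundles of the reference agent, so that the number of items used in each interval stays exactly the same. The remaining reference bundles go to the reserve and to the few agents whom the exchange left out.

At that point every agent has a list of requests with deadlines. We finish by showing that all deadlines can be met.

### 3.1 Cells and the Reference Agent

Agent $i$ has a *drop* at item $j$ if $j+1$ is in the same category and $v_{ij}>v_{i,j+1}$. Each agent has at most $2K$ drops per category.

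**Lemma 3.1.** *Each category can be partitioned into at most $4K$ intervals, called* cells, *such that on each cell at least $n/2$ agents have a constant value.*

*Proof.* Build the cells from left to right, making each as long as possible. A single item always qualifies. If a cell is not the last in its category, then more than $n/2$ agents have a drop at one of its items. The category has at most $2Kn$ drops in total, so there are fewer than $4K$ such cells. ∎

An agent is *flexible* on a cell if her value is constant on it, and *rigid* on it otherwise. We refer to the items of a cell by their *positions* $1,2,\dots$ within it.

**Definition 3.1 (Grid items and signatures).** The *grid items* of a cell are those at positions $1,\dots,T$ and those at positions $\lceil T(7/6)^k\rceil$ for integers $k\ge1$.

A *signature* consists of an integer $\mu\in[-rK,rK]$ and at most $2r$ pairs $(j,w)$, where $j$ is a grid item and $w\in[-K,K]$ is an integer. Agent $i$ *satisfies* the signature if $\mathsf{MMS}_i=\mu$ and $v_{ij}\ge w$ for each of its pairs.

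The first $T$ positions of each cell loosely resemble the big items in [KMT21]. They are few enough to be listed exactly.

**Lemma 3.2.** *There is an agent $a$ such that every signature satisfied by $a$ is satisfied by at least $\rho$ agents.*

*Proof.* A cell has at most $T+5\lambda\le2T$ grid items, and there are at most $L$ cells. So the number of signatures is at most $3rK(7KLT)^{2r}$. Call a signature rare if fewer than $\rho$ agents satisfy it. By (1), fewer than $n$ agents satisfy some rare signature. Let $a$ be any other agent. ∎

We call $a$ the *reference agent*, and write $P$ for her MMS partition. Cut the cells at her drops, and call the resulting intervals *classes*. There are at most $4cK+2cK=L$ classes. For a class $U$, define:

- $w(U)$, the value of its items to $a$;
- $e(U)$, the position of its last item within its cell;
- $x(U)$, the largest grid position of that cell that is at most $e(U)$.

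By the choice of the grid,

$$x(U)<e(U)\quad\Longrightarrow\quad x(U)\ge T\ \text{ and }\ e(U)<\tfrac76\,x(U). \tag{2}$$

The *pattern* of a feasible bundle records how many items it has in each class. It determines the bundle's profile. There are at most $(r+1)^L\le H$ patterns. Let $n_\tau$ be the number of bundles of $P$ with pattern $\tau$. Let $\tau_0$ be a most frequent pattern of $P$, so that $n_{\tau_0}\ge n/H$.

Agent $i$ is a *taker* of a pattern $\tau$ if $\mathsf{MMS}_i=\mathsf{MMS}_a$ and, for every class $U$ used by $\tau$, she values the item at position $x(U)$ of its cell at least $w(U)$.

The reference agent is a taker of every pattern. Being a taker of two given patterns is the same as satisfying one signature. So by Lemma 3.2, any two patterns have at least $\rho$ common takers.

**Lemma 3.3.** *There is a set $R$ of $\rho$ agents with the following property. Take any list of $\rho$ patterns occurring in $P$, in which each $\tau\ne\tau_0$ appears at most $\rho n_\tau/n+E$ times. Then $R$ can be matched to the list so that every agent is a taker of her pattern.*

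*Proof.* For each pattern $\tau\neq\tau_0$ of $P$, choose a set $R_\tau$ of $\lfloor\rho n_\tau/n\rfloor+E$ common takers of $\tau$ and $\tau_0$. The sizes of these sets sum to at most

$$\rho(1-1/H)+HE\le\rho .$$

So they can be chosen disjoint. Add takers of $\tau_0$ until there are $\rho$ agents in all, and call the result $R$.

Given a list, match the copies of each $\tau\ne\tau_0$ to agents of $R_\tau$. All other entries equal $\tau_0$, and every agent of $R$ is a taker of $\tau_0$. ∎

We call $R$ the *reserve*, and put $\mathcal N'=\mathcal N\setminus R$.

### 3.2 LP for Choosing Bundles, and Rounding

Give every agent $i\in\mathcal N'$ each of her bundles $Q_{ik}$ with weight $1/n$. In this fractional solution, each agent of $\mathcal N'$ uses exactly a $1/n$ fraction of every item. Let

$$y_\tau=\frac1n\,\bigl|\{(i,k): i\in\mathcal N',\ Q_{ik}\text{ has pattern }\tau\}\bigr|.$$

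We round with a standard lemma in the style of Beck and Fiala [BF81] and Karp et al. [KLR+87]. Appendix A gives its proof.

**Lemma 3.4.** *Consider a nonnegative integer matrix with column sums at most $t$, whose columns are partitioned into groups. Suppose the columns have nonnegative weights that sum to $1$ within each group. Then one can select one column from each group so that, in every row, the selected sum differs from the weighted sum by at most $2t$.*

**Lemma 3.5.** *Each $i\in\mathcal N'$ can choose a bundle $C_i$ of her MMS partition, called her* claim, *so that the following hold.*

1. *For each pattern $\tau$, at least $y_\tau-\Delta$ claims have pattern $\tau$.*
2. *Let $I$ be an interval inside a cell, and count the pairs $(i,j)$ with $j\in C_i\cap I$. At most $|I|/2+\Delta$ of these pairs have $i$ rigid on the cell. At least $|I|/3-\Delta$ have $i$ flexible on it. There are at most $|I|+2\Delta$ pairs in all.*

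*Proof.* Take one column for each bundle $Q_{ik}$ with $i\in\mathcal N'$, grouped by agent, with weight $1/n$. For each pattern, take a row indicating the bundles with that pattern.

For each dyadic interval $D$ of item numbers, of length at most $2^{\lambda-1}$, take two rows. The first counts the items of $Q_{ik}\cap D$ on whose cell $i$ is rigid. The second counts those on whose cell she is flexible.

Every item lies in $\lambda$ of these intervals, so column sums are at most $t=1+r\lambda$. Apply Lemma 3.4. Each pattern count changes by at most $2t\le\Delta$, which gives part 1.

Every interval $I$ is a disjoint union of at most $2\lambda$ dyadic intervals. So its rigid count and its flexible count each change by at most $4\lambda t=\Delta$. Before rounding, the rigid count is at most $|I|/2$ and the total is at most $|I|$. The flexible count is at least $|I|/3$, since at least $n/2-\rho\ge n/3$ agents of $\mathcal N'$ are flexible on the cell. This gives part 2. ∎

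Call an agent of $\mathcal N'$ *early* if her claim contains one of the first $2\Delta$ items of some class. By part 2, at most $4L\Delta$ agents are early. Hence, for each pattern $\tau$,

$$\text{at least } y_\tau-\Delta' \text{ agents that are not early have a claim with pattern }\tau. \tag{3}$$

### 3.3 Exchanging Claims for Reference Bundles

For a pattern $\tau$, let $\hat\tau$ be the vector whose first coordinate is $1$ and whose other coordinates are the class counts of $\tau$. It has at most $L+1$ coordinates, and they sum to at most $r+1$. Put $z_\tau=(1-\rho/n)\,n_\tau$. Then

$$\sum_\tau y_\tau\hat\tau=\sum_\tau z_\tau\hat\tau, \tag{4}$$

because both sides equal $1-\rho/n$ times the vector consisting of $n$ and the class sizes. The next lemma finds an integral solution of (4) slightly below $(y,z)$.

**Lemma 3.6.** *There are nonnegative integer vectors $y',z'$ satisfying (4) such that $y'_\tau\le\max\{0,y_\tau-\Delta'\}$ and $z'_\tau\le z_\tau$ for all $\tau$, and*

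$$\sum_\tau(y_\tau-y'_\tau)=\sum_\tau(z_\tau-z'_\tau)\le E .$$

*Proof.* The nonnegative solutions of (4) form a pointed cone in a space of dimension at most $2H$. By Carathéodory's theorem, $(y,z)=\sum_g\mu_g\, g$ with $\mu_g\ge0$, where the sum has at most $2H$ terms and each $g$ spans an extreme ray.

An extreme ray is supported on a minimally dependent set of columns $\pm\hat\tau$. So it has at most $L+2\le H$ nonzero entries. By Cramer's rule, we may scale $g$ so that its nonzero entries are absolute values of minors of order at most $L+1$. They are then integers, and Hadamard's inequality bounds them by $(r+1)^{L+1}=H$. Thus $\|g\|_1\le H^2$.

Let $\mu'_g=\max\{0,\lfloor\mu_g\rfloor-\Delta'\}$ and $(y',z')=\sum_g\mu'_g\,g$. This is an integral solution of (4), and it is at most $(y,z)$ in every coordinate.

If $y'_\tau>0$, then some $g$ with $\mu'_g>0$ has an entry of at least $1$ in that coordinate. For this $g$ we have $\mu_g-\mu'_g\ge\Delta'$, so $y'_\tau\le y_\tau-\Delta'$.

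Finally, $\mu_g-\mu'_g\le\Delta'+1$ for every $g$. So the total decrease is at most $2H(\Delta'+1)H^2=E$. The two sums in the statement are equal by the first coordinate of (4). ∎

For each $\tau$, choose $y'_\tau$ agents that are not early and whose claims have pattern $\tau$. This is possible by (3). We call these agents *kept*, and the other agents of $\mathcal N'$ *leftover*. Since $\sum_\tau y_\tau=|\mathcal N'|$, there are at most $E$ leftover agents.

Next create $s_\tau=n_\tau-z'_\tau$ *slots* with pattern $\tau$. These stand for the reference bundles that were not exchanged. By Lemma 3.6,

$$\frac{\rho\, n_\tau}{n}\le s_\tau\le\frac{\rho\, n_\tau}{n}+E,
\qquad
\sum_\tau (y'_\tau+s_\tau)\,\hat\tau=\sum_\tau n_\tau\hat\tau. \tag{5}$$

The first coordinate of the identity says that there are as many slots as reserve and leftover agents together.

**Lemma 3.7.** *The slots can be matched to the reserve and leftover agents so that the following hold.*

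1. *Each reserve agent is a taker of the pattern of her slot.*
2. *For each leftover agent, some bundle of $P$ has the pattern of her slot, is acceptable to her, and avoids the first $T$ items of every class.*

*Proof.* Fix a leftover agent. By Lemma 2.2, at least $n/(3rK)$ bundles of $P$ are acceptable to her.

At most $LT\le n/(6rK)$ bundles of $P$ contain one of the first $T$ items of a class. Fewer than $n/(6rK)$ bundles of $P$ have a pattern with $n_\tau<n/(6rKH)$. So some acceptable bundle is of neither kind.

Its pattern $\tau$ has $s_\tau\ge\rho/(6rKH)\ge E$. There are at most $E$ leftover agents, so each of them can be given her own slot of the required pattern.

Exactly $\rho$ slots remain. By (5), they form a list to which Lemma 3.3 applies. ∎

From now on, the claim of a leftover agent is the bundle of $P$ given by Lemma 3.7. Two agents may have the same claim.

### 3.4 Completing the Allocation

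We turn the claims and slots into *requests*. Each request belongs to a class $U$, and asks for one item of the cell containing $U$. It has a *deadline*, and the item it receives must be at or before that position.

- A kept agent makes one request for each item $j$ of her claim, belonging to the class of $j$. If she is flexible on the cell, the request is *flexible*, and its deadline is the last position of the cell. Otherwise the request is *rigid*, and its deadline is the position of $j$.
- A leftover agent makes one *rigid* request for each item $j$ of her claim. It belongs to the class of $j$, and its deadline is the position of $j$.
- A reserve agent makes, for each class $U$, as many *reserve* requests as her slot has items in $U$. They belong to $U$ and have deadline $x(U)$.

By the identity in (5), exactly $|U|$ requests belong to each class $U$.

**Algorithm 1: MMS allocation for an ordered instance with integer values**

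1. Form the cells, and choose the reference agent and the reserve (Lemmas 3.1–3.3).
2. Round the LP to obtain a claim for every agent outside the reserve (Lemma 3.5).
3. Determine the kept agents and the slots (Lemma 3.6).
4. Match the slots to the reserve and leftover agents (Lemma 3.7).
5. In each cell, sort the requests by deadline, and give the $u$-th request the item at position $u$.

**Lemma 3.8.** *In every cell and for every position $t$, at most $t$ requests have deadline at most $t$.*

*Proof.* This is clear for the last position of the cell. Let $t$ be an earlier position, so that no flexible request is counted.

*Case 1: no class $U$ of the cell has $x(U)\le t<e(U)$.* Let $p$ be the largest class end that is at most $t$, or $0$ if there is none. Put $u=t-p$. The classes ending by position $p$ have $p$ requests in total.

No reserve request of a later class is counted. So any other counted request is rigid, and comes from one of the first $u$ items of the next class. We show that there are at most $u$ such requests.

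- If $u\le2\Delta$, there are none. Kept agents are not early, and leftover claims avoid the first $T$ items of the class.
- If $2\Delta<u\le T$, only kept agents contribute. By Lemma 3.5 they contribute at most $u/2+\Delta\le u$.
- If $u>T$, the leftover agents add at most $rE$. The total is at most $u/2+\Delta+rE\le u$.

So at most $p+u=t$ requests are counted.

*Case 2: some class $U$ of the cell has $x(U)\le t<e(U)$.* Take the last such class, and put $e=e(U)$. By (2), we have $t\ge T$ and $e<7t/6$. Every counted request belongs to a class ending by position $e$, and these classes have $e$ requests in total.

By Lemma 3.5, the original claims of flexible agents use the first $t$ positions at least $t/3-\Delta$ times. At most $rE$ of these uses were by agents who became leftover. So at least

$$t/3-\Delta-rE\ \ge\ t/6$$

of the $e$ requests are flexible, and these are not counted. At most $7t/6-t/6=t$ requests remain. ∎

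*Proof of Theorem 3.1.* Each cell has as many requests as items, so Algorithm 1 allocates every item. By Lemma 3.8, the $u$-th smallest deadline in a cell is at least $u$. So every deadline is met.

Each request receives an item of its own cell, and hence of its own category. So every agent's bundle has the profile of her claim or slot, and is feasible.

A kept or leftover agent receives, for each item of her claim, an item that she values at least as much. For a rigid request this holds because the instance is ordered. For a flexible request it holds because her value is constant on the cell. Her claim is acceptable, so her bundle is too.

A reserve agent $i$ is a taker of the pattern of her slot. Each of her requests in a class $U$ therefore gives her value at least $w(U)$. Her total is at least the value to $a$ of a bundle of $P$, which is at least $\mathsf{MMS}_a=\mathsf{MMS}_i$. ∎

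## 4 Approximate MMS Allocations for Real Values

*Proof of Theorem 1.1.* Let $C=2C_0$ and

$$K=\left\lfloor\frac{\log n}{C_0\,c\,r\log(r+1)}\right\rfloor .$$

We first prove part 1. An agent with $\|v_i\|=0$ is satisfied by any bundle. Scale the other valuations so that $\|v_i\|=1$.

If $K=0$, then $\delta>2r$. Any allocation will do, since all bundle values lie in $[-r,r]$.

Otherwise $r/K\le\delta$. Put $\tilde v_{ij}=\lfloor Kv_{ij}\rfloor$, which is an integer in $[-K,K]$. Every feasible bundle $S$ satisfies

$$Kv_i(S)-r\le\tilde v_i(S)\le Kv_i(S).$$

So the MMS value of $\tilde v_i$ is at least $K\cdot\mathsf{MMS}_i-r$. Theorem 3.1 applies to $\tilde v$ and gives an allocation with $v_i(A_i)\ge\mathsf{MMS}_i-r/K$ for all $i$.

For part 2, replace each $v_{ij}$ by $\min\{v_{ij},\mathsf{MMS}_i\}$. Every bundle of an MMS partition is still worth at least $\mathsf{MMS}_i$, so the MMS values are unchanged. Now $\|v_i\|\le\mathsf{MMS}_i$, and part 1 applies.

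For part 3, every chore lies in some bundle of an MMS partition. Hence $\|v_i\|\le|\mathsf{MMS}_i|$, and part 1 applies again.

Finally, a Pareto improvement preserves each of the three guarantees. There are finitely many allocations, so repeated improvement ends at a Pareto optimal one. ∎

**Corollary 4.1.** *Consider an instance without constraints, and let $\delta$ be as in Theorem 1.1 with $c=1$.*

1. *If every agent has an MMS partition into bundles of at most $r$ items, then the conclusions of Theorem 1.1 hold.*
2. *For goods, a $(1-\delta)$-MMS allocation exists whenever every agent has $n$ disjoint acceptable bundles of at most $r$ items. In particular, it exists if every agent values each good at either $0$ or at least $\mathsf{MMS}_i/r$.*

*Proof.* For part 1, impose the quota $r$. This does not change the MMS values, so Theorem 1.1 applies. Any further Pareto improvements preserve the guarantees.

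For part 2, pass to the ordered instance and keep its first $\min\{m,rn\}$ goods. An agent's $n$ bundles contain at most this many goods in total. So she can replace them by kept goods that are at least as valuable. She can then add the other kept goods to these bundles without exceeding size $r$.

Hence her MMS value on the kept goods under quota $r$ is at least $\mathsf{MMS}_i$. Apply Theorem 1.1, and distribute the discarded goods arbitrarily. ∎

## A Missing Proofs

### A.1 Section 2

*Proof of Lemma 2.1.* Permuting an agent's values within categories does not change her MMS value, because feasibility depends only on profiles.

Take an allocation of the ordered instance, and process each category separately. At step $u$, the holder of the $u$-th item of the category picks her favorite remaining item of that category in the original instance. Only $u-1$ items have been taken, so she gets at least her $u$-th highest value. Every profile is preserved. ∎

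*Proof of Lemma 2.2.* Put $\mu=\mathsf{MMS}_i$, an integer in $[-rK,rK]$. Suppose $q$ of the bundles are acceptable to $i$. Each of them is worth at most $rK$, and every other bundle is worth at most $\mu-1$. Hence

$$n\mu\le v_i(\mathcal M)\le q\,rK+(n-q)(\mu-1).$$

So $n-q\le q(rK-\mu)\le2rKq$, and $q\ge n/(2rK+1)\ge n/(3rK)$. ∎

### A.2 Section 3

*Proof of (1).* Each of $r,K,L$ is at most $H$, and $H\ge2^7$. So $T$ and $\rho$ are at most $(H\lambda)^{O(1)}$. The right side of (1) is therefore at most $(H\lambda)^{C_1r}$ for an absolute constant $C_1$.

Since $H\le(r+1)^{7cK}$, we have $H^{C_1r}<\sqrt n$ once $C_0>14C_1$.

Next put $\ell=\log n$, so that $\ell\ge C_0r\log(r+1)$. For large $C_0$ we have $\lambda\le2\ell$. The function $\ell/\log(2\ell)$ is increasing in this range, so

$$\frac{\ell}{\log(2\ell)}\ge\frac{C_0\,r}{\log(2C_0)+2}\ge2C_1r$$

when $C_0$ is large enough. Thus $\lambda^{C_1r}\le\sqrt n$, and (1) follows. ∎

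*Proof of Lemma 3.4.* Call a column *floating* if its weight lies strictly between $0$ and $1$. Call a row *large* if its entries in floating columns sum to more than $2t$.

Suppose there are $V>0$ floating columns. A group with a floating column has at least two, so there are at most $V/2$ such groups. The entries of the floating columns sum to at most $tV$, so there are fewer than $V/2$ large rows.

Hence some nonzero change of the floating weights preserves every group sum and the weighted sum of every large row. Move in this direction until a weight reaches $0$ or $1$, and repeat. The process ends with one selected column per group.

The weighted sum of a row is unchanged while the row is large. Once the row is no longer large, its sum changes by at most $2t$ in total, because each floating weight changes by at most $1$. ∎

## B Non-existence of MMS Allocations with Exponentially Many Agents

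We prove Theorem 1.2. As in [KPW18, FST21], the two valuations are small perturbations of a common weight function that allows only a few balanced partitions. We use the perturbations to build two chains. In each chain, the choice made by one bundle forces the choices of exponentially many others.

### B.1 Frames and Tokens

Let $k=\lceil\log_{10}n\rceil-1$, and let $g_j=\lceil n/10^{k+1-j}\rceil$ for $0\le j\le k$. Then $g_0=1$, $g_{j+1}\le10g_j$ and $n\le10g_k$.

There is a *pool* $(s,t)$ for each color $s\in\{0,1\}$ and each level $t\in\{0,\dots,2k+1\}$. The items are *frames* and *tokens*. Each frame has a list of *sockets*. Each socket belongs to a pool, and is either an *input* or an *output*. The frames are as follows.

| Frame | Number | Input sockets | Output sockets |
|---|---|---|---|
| root | $1$ | none | one in $(0,0)$, one in $(1,0)$ |
| splitter $(s,j)$, $0\le j\le k$ | $g_j$ | one in $(s,2j)$ | ten in $(s,2j+1)$ |
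| relay $(s,j)$, $1\le j\le k$ | $g_j$ | one in $(s,2j-1)$ | one in $(s,2j)$ |
| terminal | $f$ | one in $(0,2k+1)$, one in $(1,2k+1)$ | none |

We choose $f$ so that there are exactly $n$ frames. Since $\sum_jg_j\le n/9+k+1$, for large $n$ we have

$$f\ge n-1-\frac{4n}{9}-4(k+1)>\lceil n/2\rceil. \tag{6}$$

Each pool contains one *high* token for each of its output sockets, and one *low* token for each of its input sockets. In every pool there are at least as many output sockets as input sockets.

### B.2 The Valuations

Put $D=11(2k+2)$ and $W=600D$. A token of pool $(s,t)$ has weight $(24+s)D+t$. The weight of a frame is $W$ minus the total weight of one token for each of its sockets.

Write $\omega$ for this weight function. The total weight is $nW$. Every item has weight at least $W/25$, and every frame has weight more than $W/2$.

There are two valuations, indexed by $\sigma\in\{0,1\}$. One is held by $\lfloor n/2\rfloor$ agents and the other by $\lceil n/2\rceil$ agents. Let $\kappa_\sigma(s)=2$ if $s=\sigma$, and $\kappa_\sigma(s)=1$ otherwise. Define the perturbation $\varphi_\sigma$ as follows.

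| Item | $\varphi_\sigma$ |
|---|---|
| high token of color $s$ and even level | $10\kappa_\sigma(s)$ |
| high token of color $s$ and odd level | $\kappa_\sigma(s)$ |
| low token | $0$ |
| root | $-10$ |
| splitter of color $s$ | $-10\kappa_\sigma(s)$ |
| relay of color $s$ | $-\kappa_\sigma(s)$ |
| terminal | $-2$ |

Let $K=1000W$, so that $K=O(\log n)$. For goods, set $v_\sigma=1000\,\omega+\varphi_\sigma$ with target $K$. For chores, set $v_\sigma=-1000\,\omega+\varphi_\sigma$ with target $-K$. All values are integers in $[1,K]$ in the first case, and in $[-K,-1]$ in the second.

A bundle is *regular* if it consists of one frame and, for each of its sockets, one token from that socket's pool. A regular bundle has weight $W$ and at most $12$ items.

**Claim B.1.** *Suppose the items are partitioned into $n$ bundles, each of which meets the target under at least one of the two valuations. Then every bundle is regular.*

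*Proof.* Every bundle $S$ satisfies $|\varphi_\sigma(S)|\le20|S|\le500\,\omega(S)/W$.

For goods, a bundle of weight at most $W-1$ is therefore worth at most $K-500$. For chores, a bundle of weight at least $W+1$ is worth at most

$$-(W+1)(1000-500/W)<-K.$$

Since the total weight is $nW$, in both cases every bundle has weight exactly $W$. Each bundle then contains at most one frame, and hence exactly one.

So the tokens of a bundle have the total weight prescribed by the sockets of its frame, of which there are at most $11$. Any $q$ tokens have total weight in $[24qD,26qD)$. For $q\le11$, this range is disjoint from the range of every other number of tokens. So the bundle has as many tokens as sockets.

The levels of at most $11$ tokens sum to less than $D$. Hence the tokens and the sockets of the bundle also have the same sum of colors and the same sum of levels.

Among multisets of integers with a given size and sum, the sum of squares is minimized only by the multiset whose elements differ by at most $1$. The socket levels of every frame form such a multiset. Over the whole instance, tokens and sockets have the same sum of squared levels. So every bundle attains its minimum, and its tokens have exactly the levels of its sockets.

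For a splitter or relay, the sum of colors forces all tokens to have the frame's color. For the root or a terminal, the two tokens have the same level, and the sum of colors forces one of each color. ∎

Under valuation $\sigma$, a regular bundle $S$ meets the target exactly when $\varphi_\sigma(S)\ge0$. This gives the following rules:

- the root needs a high token in one of its two sockets;
- a splitter or relay needs a high token in its input socket, or in all of its output sockets;
- a terminal needs a high token of color $\sigma$.

Only the last rule depends on $\sigma$.

**Claim B.2.** *For each $\sigma$, the items can be partitioned into $n$ regular bundles that all meet the target under $v_\sigma$.*

*Proof.* In the pools of color $\sigma$, put high tokens in all input sockets, and put the remaining tokens in the output sockets. This is possible because each pool has at least as many high tokens as input sockets. In the pools of the other color, put the high tokens in the output sockets and the low tokens in the input sockets.

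The terminals, and the splitters and relays of color $\sigma$, are satisfied through their inputs. The root and the other splitters and relays are satisfied through their outputs. ∎

**Claim B.3.** *No allocation gives every agent her target.*

*Proof.* Suppose that some allocation does. By Claim B.1, all its bundles are regular. The root holds a high token of some color $s$.

We show by induction on $t$ that all output sockets of pool $(s,t)$ hold high tokens. This holds for $t=0$, since the root has the only output socket of that pool.

Suppose it holds for $t$. The output sockets use up all high tokens of the pool, so its input sockets hold low tokens. If $t\le2k$, the frames with these inputs must hold high tokens in all their outputs. These outputs are all the output sockets of pool $(s,t+1)$, which completes the induction.

Taking $t=2k+1$, every terminal holds a low token of color $s$. So no terminal bundle meets the target under valuation $s$. At most $\lceil n/2\rceil$ agents have the other valuation, but by (6) there are more terminals than this. This is a contradiction. ∎

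Since all values are integers, Claims B.2 and B.3 prove Theorem 1.2. By Claim B.1, every MMS partition of these instances has bundles of at most $12$ items, even without a quota. So the instances also belong to the class covered by Corollary 4.1.

## C Detailed Related Work

**MMS under cardinality constraints.** Biswas and Barman [BB18] introduced the model with categories and proved a factor of $1/3$ for goods. Hummel and Hetland [HH22] improved this to $1/2$, and to $2/3$ for a single category. Kinoshita and Igarashi [KI26] treat lower quotas and chores. These guarantees hold for all $n$ and all quotas. Ours is stronger when $n$ is large compared with $r$ and $c$.

**MMS with many agents.** Without constraints, a $7/9$-MMS allocation of goods exists for every $n$ [HZ25]. The convergence of the best factor to $1$ is due to [FG26a, LLTWZ26], and the latter paper also covers chores.

The closest work to ours is [FG26a]. As an intermediate step, it proves that exact MMS allocations of goods exist for large $n$ when values are bounded integers and MMS bundles have bounded size. Theorem 3.1 extends this statement to arbitrary signs and to quotas. For fixed $r$ and $c$, it also gives the optimal order of the exponent in the required number of agents. Our cells are a simpler form of the intervals in that paper, Lemma 3.6 plays the role of its block-matchings, and Lemma 2.2 is its averaging argument.

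**Non-existence.** The first examples are in [KPW18], and quantitative bounds are in [FST21, EG26, FG26b]. The order $1/\log n$ for unrestricted instances is due to Feige and Grinberg [FG26b]. Appendix B gives a self-contained construction because our tightness statement needs bundles of bounded size. Forcing items with nearby indices into one bundle through their weights is a device also used in scheduling lower bounds [CJZ13].

**Exact MMS for restricted values.** Without constraints, exact MMS allocations exist for every $n$ when values lie in $\{0,1,2\}$ [AMNS17], and for personalized bivalued goods or chores [Zha26]. Theorem 3.1 allows any bounded integer scale, provided that bundles have bounded size and there are enough agents.

**Mixed manna.** Kulkarni, Mehta and Taki [KMT21] show that no fixed multiplicative MMS guarantee is possible for a mixed manna. For a constant number of agents, and under a condition on their total values, they give an approximation scheme for the best achievable factor together with approximate Pareto optimality. Their division into an enumerated part and an LP-rounded part has a loose analogue in Section 3.
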